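\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Mat}{\mathbb{M}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[One symmetry for the five independences]{One de Finetti symmetry for the five independences and for random matrices}
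\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We call a sequence of noncommutative random variables bendable if, wherever it is cut, either half can be conjugated by its own state-preserving unitaries without changing the joint distribution. We classify the spreadable bendable sequences in two settings. The tracial ones are exactly the mixtures of tensor independent sequences, of independent unitarily invariant $N\times N$ random matrices, and of free sequences with i.i.d.\ random marginals. The pure ones, indexed by the rationals, are exactly the tensor, free, monotone, anti-monotone and boolean independent sequences, together with two extensions of the boolean case: conditional freeness with respect to a trace, and a version with two characters. Thus a single symmetry, given by ordinary groups and stated without reference to any independence, produces all of Muraki's independences.
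\end{abstract}
\maketitle

\section{Introduction}

An infinite sequence of random variables is exchangeable if its law is invariant under permutations, and spreadable if all its subsequences have the same law. By the theorems of de Finetti and Ryll-Nardzewski, each of these symmetries characterizes the mixtures of i.i.d.\ sequences; see \cite{Ka}. In classical probability, then, independence can be discovered from symmetry alone.

In noncommutative probability, Speicher \cite{Sp} and Muraki \cite{Mu} showed that there are five natural independences: tensor, free, boolean, monotone and anti-monotone. K\"ostler \cite{Ko} proved that spreadability gives a factorization property over the tail algebra, but it gives no rule for general mixed moments. The usual remedy has been to choose an independence and build a quantum symmetry for it. K\"ostler and Speicher \cite{KS} characterized freeness with amalgamation by quantum permutations, and Curran \cite{Cu} did so by quantum increasing sequences. Liu \cite{L1,L2} constructed different quantum structures for boolean and for monotone independence. Later work treats the unitary dual group \cite{BCFMW} and classifies the quantum group symmetries of classical and of free sequences \cite{L3}. Del Vecchio and Rossi \cite{DR} have recently placed the five independences in a common ergodic framework, in which each is still selected by its own additional hypothesis.

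The purpose of this paper is to give one symmetry for all of them. Let $A$ be a separable unital $C^*$-algebra. The joint distribution of random variables $\pi_i:A\to M$, $i\in I$, is a state $\phi$ on the free product $\A_I$ of copies $A_i$ of $A$. Cut the ordered set $I$ into a past and a future, which generate von Neumann algebras $P$ and $F$. We call $\phi$ \emph{bendable} if, at every cut, the mixed moments of $P$ and $F$ do not change when one of the two algebras is conjugated by one of its own state-preserving unitaries, while the other stays fixed (Definition \ref{bendable}).

For commutative random variables this condition is empty, so it cannot be seen in the classical theorem. Any rule which computes mixed moments from marginal distributions satisfies it. Our results go in the opposite direction. For traces, one more family of solutions appears besides tensor and free independence.

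\begin{theorem}\label{thm1}
Let $\phi$ be a tracial state on $\A_\N$. Then the following are equivalent:
\begin{itemize}
\item[a)] $\phi$ is spreadable and bendable.
\item[b)] $\phi$ is a mixture of states of the following three kinds:
\begin{itemize}
\item[(T)] $\rho\otimes\rho\otimes\cdots$, where $\rho$ is a tracial state on $A$;
\item[(M)] the distribution under $\E\circ\tr_N$ of i.i.d.\ random representations $\pi_i:A\to\Mat_N$ whose law is invariant under unitary conjugation, $1\le N<\infty$;
\item[(F)] $\E[\rho_1*\rho_2*\cdots]$, where the $\rho_i$ are i.i.d.\ random tracial states on $A$.
\end{itemize}
\end{itemize}
In particular, every spreadable bendable trace is exchangeable.
\end{theorem}

Condition a) mentions no matrices, and it is linear in $\phi$. As a consequence, explicit linear identities cut out the closed convex hull of the distributions of i.i.d.\ unitarily invariant random matrices (Corollary \ref{linear}). The underlying trichotomy needs only stationarity.

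\begin{theorem}\label{thm2}
Let $\phi$ be a shift-invariant bendable tracial state on $\A_\Z$, and let $M$ be the von Neumann algebra of its GNS representation. There are shift-invariant central projections $z_1,z_2,\dots,z_\infty$ of $M$, with sum $1$, such that:
\begin{itemize}
\item[(i)] the algebras $A_iz_1$ commute with each other;
\item[(ii)] for $2\le N<\infty$ we have $Mz_N\cong\Mat_N\otimes L^\infty(S_N)$, and the joint law of the resulting random representations $(\pi_i)_{i\ge1}$ is unchanged when any one of them is conjugated by a fixed unitary matrix;
\item[(iii)] the algebras $A_iz_\infty$ are free with amalgamation over the center of $Mz_\infty$.
\end{itemize}
\end{theorem}

Boolean and monotone independence require non-faithful states. Liu \cite{L2} observed that the index set then matters, and passed from $\N$ to $\Z$. We pass to $\Q$. Every spreadable sequence has a unique spreadable extension to $\Q$, and for scalar boolean, monotone and anti-monotone sequences this extension is always a pure state (Remark \ref{purity}).

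\begin{theorem}\label{thm3}
Let $\phi$ be a pure spreadable state on $\A_\Q$, with cyclic vector $\Omega$. Then the following are equivalent:
\begin{itemize}
\item[a)] $\phi$ is bendable.
\item[b)] One of the following holds:
\begin{enumerate}
\item the $A_t$ are tensor independent;
\item the $A_t$ are free;
\item for some character $\chi$ of $A$, the copies of $\ker\chi$ are monotonically independent;
\item for some character $\chi$ of $A$, the copies of $\ker\chi$ are anti-monotonically independent;
\item the $A_t$ are conditionally free with respect to a tracial state $\tau$ on $A$;
\item the spaces $L_t=\overline{A_t\Omega}\ominus\C\Omega$ are mutually orthogonal, and there are characters $\chi^\pm$ of $A$ such that $a\in A_t$ acts on $L_s$ as $\chi^+(a)$ if $s<t$ and as $\chi^-(a)$ if $s>t$.
\end{enumerate}
\end{itemize}
\end{theorem}

Boolean independence of the copies of $\ker\chi$ is the case $\tau=\chi$ of (5), and also the case $\chi^+=\chi^-=\chi$ of (6). The states in (2)--(6) are instances of Hasebe's three-state product \cite{Ha}. Muraki's theorem assumes an associative product defined on all probability spaces at once. Theorem \ref{thm3} concerns a single state, and its proof does not use Muraki's theorem.

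We treat only tracial states and pure states. Some restriction is needed, since bendability is vacuous when there are no non-scalar state-preserving unitaries. Amalgamation over an arbitrary tail algebra is not covered, so our theorems do not contain those of \cite{KS,Cu,L2}.

The closest earlier use of conjugation as a distributional symmetry that we know is Gabriel's de Finetti theorem for the braid group \cite{Ga}, which concerns classical random variables with values in a given compact group. That independently rotated matrices become free is Voiculescu's theorem \cite{Vo}, and rotations fixing a vector lead to conditional freeness by work of C\'ebron and Gilliers \cite{CG}. The word ``bending'' is borrowed from the geometry of polygons \cite{KM}. Our main external tool is Popa's theorem on free independence in ultrapowers \cite{Po}. The equation $q=q^2$ in Section 7 is modelled on Speicher's argument in \cite{Sp}.

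The paper is organized as follows. Section 2 fixes notation and states the results we quote. In Section 3 we define bendability and prove the implications b)$\Rightarrow$a). In Section 4 we study relative commutants of the future and prove Theorem \ref{thm2}. Theorem \ref{thm1} is proved in Section 5. In Section 6 we attach two auxiliary states to a pure bendable sequence, and in Section 7 we use them to prove Theorem \ref{thm3}.

\section{Preliminaries}

For a countable linearly ordered set $I$, let $\A_I$ be the full unital free product of copies $A_i$ of $A$, $i\in I$. Sequences of selfadjoint contractions correspond to $A=C[-1,1]$. Given a state $\phi$ on $\A_I$, we always work in its GNS representation $(H,\Omega)$, and we use the same letter for an element and its image. For $J\subset I$, let $M_J$ be the von Neumann algebra generated by $\A_J$ on $H$, and put $M=M_I$. Thus $(M,\phi)$ is non-degenerate in the sense of \cite{L2}. Inner products are linear in the first variable.

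The state $\phi$ is \emph{spreadable} if its restriction to $\A_{\{i_1<\dots<i_n\}}\cong\A_{\{1,\dots,n\}}$ depends only on $n$. These restrictions determine a spreadable state for every ordered index set.

\begin{definition}
Let $(B_i)_{i\in I}$ be subalgebras of $(M,\phi)$. A word $x_1\cdots x_n$ with $x_j\in B_{i_j}$ is \emph{alternating} if $i_j\ne i_{j+1}$ for all $j$. The $B_i$ are called
\begin{itemize}
\item \emph{tensor independent} if they commute with each other and $\phi(x_1\cdots x_n)=\prod_j\phi(x_j)$ for distinct $i_1,\dots,i_n$;
\item \emph{conditionally free} with respect to states $\psi_i$ on $B_i$ if they are unital and $\phi(x_1\cdots x_n)=\prod_j\phi(x_j)$ for alternating words with all $\psi_{i_j}(x_j)=0$, and \emph{free} if this holds with $\psi_i=\phi|_{B_i}$;
\item \emph{boolean independent} if $\phi(x_1\cdots x_n)=\prod_j\phi(x_j)$ for all alternating words;
\item \emph{monotonically independent} if, for alternating words,
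$$\phi(x_1\cdots x_n)=\phi(x_k)\phi(x_1\cdots x_{k-1}x_{k+1}\cdots x_n)$$
whenever $i_k$ is larger than each adjacent index, and \emph{anti-monotonically independent} if this holds for the reversed order.
\end{itemize}
\end{definition}

All these products are associative \cite{Mu,BLS}. In the conditionally free case, the second state on a union of algebras is the free product of the $\psi_i$. Hence a family is independent in one of these senses if and only if the two sides of every cut are.

We use the classical Ryll-Nardzewski theorem in the following form: a spreadable infinite sequence in a standard Borel space is a mixture of i.i.d.\ sequences \cite[Theorem 1.1]{Ka}. We also use the following case of Popa's theorem. Here $\omega$ is a free ultrafilter on $\N$.

\begin{theorem}[Popa]\label{popa}
Let $M$ be a von Neumann algebra with separable predual, a faithful normal tracial state and center $Z$. Let $F\subset M$ be a von Neumann subalgebra of type $\mathrm{II}_1$ with $F'\cap M=Z$. There is a unitary $v\in F^\omega$ such that
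$$E_{Z^\omega}(x_0v^{\epsilon_1}x_1\cdots v^{\epsilon_n}x_n)=0$$
whenever $n\ge1$, $\epsilon_j=\pm1$, $x_1,\dots,x_{n-1}\in M\ominus Z$ and $x_0,x_n\in(M\ominus Z)\cup\{1\}$.
\end{theorem}

The result in \cite[Theorem 0.1(a)]{Po} is stated for a subalgebra of a finite factor, no corner of which embeds into its relative commutant. To apply it, put $\widetilde M=M*L(\Z)$. The relative commutant of a diffuse subalgebra of a free factor stays in that free factor \cite[Theorem 1.1]{IPP}. So $\widetilde M$ is a $\mathrm{II}_1$ factor and $F'\cap\widetilde M=Z$. No corner of $F$ embeds into the abelian algebra $Z$. Now take $X=M\ominus Z$ in \cite{Po}, and let $v$ be a Haar unitary in the diffuse abelian subalgebra of $F^\omega$ obtained there.

The next lemma is a standard Lie ideal argument; compare \cite{He}.

\begin{lemma}\label{normal}
Let $M$ be a tracial von Neumann algebra with center $Z$. Let $D\supset Z$ be a von Neumann subalgebra with $uDu^*=D$ for all unitaries $u\in M$. Then $D=Mz\oplus Z(1-z)$, where $Mz$ is the weakly closed ideal of $M$ generated by $[D,D]$.
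\end{lemma}
\begin{proof}
Differentiation gives $[M,D]\subset D$. For $d,d'\in D$ and $m,m'\in M$ we get in turn
$$[d,d']m=[d,d'm]-d'[d,m]\in D,\qquad m'[d,d']m=[m',[d,d']m]+[d,d']mm'\in D.$$
So $Mz\subset D$, and $D(1-z)$ is abelian. If $d=d^*\in D(1-z)$ and $m\in M$, then $[d,[d,m]]=0$. Hence $\|[d,m]\|_2^2=\ip{[d,[d,m]]}{m}=0$, and $d\in Z$.
\end{proof}

\section{Bendable sequences and examples}

A \emph{cut} of $I\in\{\N,\Z,\Q\}$ is the partition of $I$ by an irrational number $r$. Its \emph{sides} are the past $P=M_{<r}$ and the future $F=M_{>r}$.

\begin{definition}\label{bendable}
A state $\phi$ on $\A_I$ is \emph{bendable} if the following holds at every cut, both for $(B,C)=(P,F)$ and for $(B,C)=(F,P)$. If $u\in B$ is a unitary with $\phi\circ\Ad u=\phi$ on $B$, then
$$\phi(ub_1u^*\,c_1\,ub_2u^*\,c_2\cdots ub_nu^*\,c_n)=\phi(b_1c_1b_2c_2\cdots b_nc_n)$$
for all $n$, all $b_j\in B$ and all $c_j\in C$.
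\end{definition}

By uniqueness of the GNS representation, this means that there is a unitary $V(u)$ on $H$ with
\begin{equation}\label{V}
V(u)\Omega=\Omega,\qquad V(u)bV(u)^*=ubu^*\quad(b\in B),\qquad V(u)\in C'.
\end{equation}
We write $\beta_u=\Ad V(u)$ for the resulting $\phi$-preserving automorphism of $M$.

\begin{lemma}\label{cstar}
A tracial state is bendable if and only if, for every cut and every selfadjoint $h$ in the algebraic free product of one side, it is invariant under the automorphism of $\A_I$ which is $\Ad e^{ih}$ on that side and the identity on the other.
\end{lemma}
\begin{proof}
Every unitary preserves a trace. By Kaplansky's theorem, every unitary of a side is a $*$-strong limit of such $e^{ih}$, and multiplication is strongly continuous on bounded sets.
\end{proof}

So the bendable traces form a weak$^*$ closed convex set. Each identity in Lemma \ref{cstar} can be tested on finitely many variables. Therefore bendability of a spreadable trace does not depend on the choice of $I$.

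\begin{proposition}\label{easy1}
In Theorem \ref{thm1}, b) implies a).
\end{proposition}
\begin{proof}
The three kinds of states are exchangeable. In a tensor product or a free product of traces, the mixed moments of the two sides are determined by the traces on the sides, which $\Ad u$ preserves. This proves bendability for (T) and, by averaging, for (F).

For (M), let $u=e^{ih}$ as in Lemma \ref{cstar}. Under $\tr_N$, conjugating the side of $h$ by $u$ has the same effect as conjugating the other side by $u^*$. Conditionally on the side of $h$, the matrix $u$ is constant, and the other side has a unitarily invariant law. So (M) is bendable. Both symmetries pass to mixtures.
\end{proof}

If $\phi$ is pure and spreadable on $\A_\Q$, then it is pure on each side of a cut, since the index set of each side is order isomorphic to $\Q$. A unitary of a side then preserves $\phi$ if and only if it fixes $\Omega$ up to a phase.

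\begin{proposition}\label{easy2}
In Theorem \ref{thm3}, b) implies a).
\end{proposition}
\begin{proof}
We may assume that $H\ne\C\Omega$. In each case, the mixed moments of $\A_{<r}$ and $\A_{>r}$ are given by fixed polynomials in the values, on each side, of $\phi$ and of at most one tracial state. In (1)--(5) this follows from associativity. The tracial states are absent in (1) and (2), they are given by $\chi$ on the past in (3) and on the future in (4), and they are free products of copies of $\tau$ in (5). In (6), the kernels of the characters given by $\chi^-$ on $\A_{<r}$ and by $\chi^+$ on $\A_{>r}$ are boolean independent.

Each of these tracial states has the form $x\mapsto\phi(y^*xy)$, where $y$ lies on the other side, $\phi(y)=0$ and $\phi(y^*y)=1$. So it extends to a normal trace on $P$ or $F$, and the formulas extend to $P$ and $F$ by separate normality. A $\phi$-preserving inner automorphism of a side leaves all their terms unchanged.
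\end{proof}

\begin{remark}\label{purity}
Let $\rho=\phi|_{A_t}$. In cases (3)--(6), let $a$ belong to the kernel of the relevant character or trace. Then its copy in $A_t$ converges weakly to $\rho(a)$ times the projection onto $\C\Omega$, as $t$ tends to the appropriate end of $\Q$. If $\rho(a)\ne0$, this projection lies in $M$, so $M=B(H)$. In particular, every scalar boolean, monotone or anti-monotone identically distributed family over $\Q$ is pure; if $\rho=\chi$, it is a character.
\end{remark}

\begin{remark}
Both sides are needed in Definition \ref{bendable}. Toss independent fair coins $\epsilon_i\in\{0,1\}$. Consider the group generated by involutions $x_i$, with the relations $x_ix_j=x_jx_i$ for $i<j$ and $\epsilon_i=1$, and average its canonical trace over the coins. The result is spreadable. For fixed coins and any cut, the group algebra has the form $P*_D(D\otimes F)$, so the future can be bent. But $x_1$ commutes with $x_2x_3$ with probability $1/2$, while $x_3$ commutes with $x_1x_2$ with probability $1/4$. So this trace is not exchangeable.
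\end{remark}

\section{Relative commutants of stationary tracial sequences}

In this section, $\phi$ is a shift-invariant bendable tracial state on $\A_\Z$. It is faithful on $M$. Let $\alpha$ be the shift automorphism, $Z$ the center of $M$ and $T:M\to Z$ the center-valued trace. Put
$$P_k=M_{\le k},\qquad F_k=M_{>k},\qquad D_k=F_k'\cap M.$$
Distances are taken in $\|\cdot\|_2$.

An $\alpha$-invariant element belongs to every $P_k$ and every $F_k$: approximate it by an element involving finitely many variables, and shift. Therefore all our hypotheses pass to $Mz$ when $z$ is an $\alpha$-invariant central projection. Let $w_N$ be the unit of the type $\mathrm I_N$ part of $M$, and $w_\infty$ the unit of the type $\mathrm{II}_1$ part. These projections are $\alpha$-invariant.

\begin{lemma}\label{types}
The algebras $P_kw_N$ and $F_kw_N$ are of type $\mathrm I_N$, and $P_kw_\infty$ and $F_kw_\infty$ are of type $\mathrm{II}_1$.
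\end{lemma}
\begin{proof}
For a von Neumann subalgebra $B\subset M$, let $r_d(B)$ be the supremum of the range projections of the elements
$$\sum_{\sigma\in S_{2d}}\operatorname{sgn}(\sigma)\,b_{\sigma(1)}\cdots b_{\sigma(2d)},\qquad b_j\in B.$$
It is central in $B$. By the Amitsur--Levitzki theorem, this polynomial vanishes on $\Mat_n$ exactly when $n\le d$. So $1-r_d(B)$ is the sum of the units of the type $\mathrm I_n$ parts of $B$ with $n\le d$.

The projections $r_d(P_k)$ increase with $k$ and have the same trace, so they are equal. By Kaplansky's theorem they equal $r_d(M)$. The same argument applies to $F_k$.
\end{proof}

\subsection{The type I part}

\begin{proposition}\label{typeI}
Assertion (ii) of Theorem \ref{thm2} holds with $z_N=w_N$, and the copy of $\Mat_N$ can be chosen inside $P_0$.
\end{proposition}
\begin{proof}
We may assume that $w_N=1$. By Lemma \ref{types}, $P_0$ contains a unital copy of $\Mat_N$. Then $M=\Mat_N\otimes Z$ and $Z=L^\infty(S_N)$, so the $\pi_i$ become random representations.

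Let $k\ge0$ and let $u\in\Mat_N\subset P_k$ be unitary. Bend $P_k$ by $u^*$. The automorphism $\Ad u\circ\beta_{u^*}$ is the identity on $P_k$ and equals $\Ad u$ on $F_k$. It fixes $\Mat_N$, so it comes from a measure-preserving automorphism of $Z$. Thus the law of $(\pi_i)$ is unchanged when all $\pi_i$ with $i>k$ are conjugated by $u$. Applying this to $(k,u)=(j-1,u)$ and then to $(j,u^*)$ conjugates $\pi_j$ alone.
\end{proof}

\subsection{The type II part}

Popa's theorem cannot be applied until the relative commutants $D_k$ are under control. Bending the past forces them to be either as large or as small as possible.

\begin{proposition}\label{dichotomy}
Suppose that $M$ is of type $\mathrm{II}_1$. There is an $\alpha$-invariant central projection $z$ such that, for all $k$, $P_kz$ commutes with $F_k$ and $D_k(1-z)=Z(1-z)$.
\end{proposition}
\begin{proof}
For a unitary $u\in P_k$, the automorphism $\beta_u$ fixes $F_k$ pointwise, so it maps $D_k$ onto itself. Hence
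\begin{equation}\label{dist}
\dist(uxu^*,D_k)=\dist(x,D_k)\qquad(x\in P_k).
\end{equation}
The $D_k$ increase with $k$. Let $D$ be the von Neumann algebra they generate. If $x\in D$, $u\in P_m$ is unitary and $k\ge m$, then \eqref{dist} gives
$$\dist(uxu^*,D_k)\le 2\|x-E_{P_k}(x)\|_2+\dist(x,D_k),$$
which tends to $0$ as $k\to\infty$. So $uxu^*\in D$. By density, every unitary of $M$ normalizes $D$. Lemma \ref{normal} gives $D=Mz\oplus Z(1-z)$, and $\alpha(z)=z$ because $\alpha(D)=D$. This proves the assertion about $1-z$.

For the other assertion we may assume that $D=M$. Call a selfadjoint unitary $y\in P_0$ \emph{balanced} if its two spectral projections are equivalent in $P_0$. Any two balanced elements are unitarily conjugate in $P_0$. If $y$ is balanced and $k\ge0$, then so is $\alpha^{-k}(y)\in P_{-k}\subset P_0$. By \eqref{dist},
$$\dist(y,D_0)=\dist(\alpha^{-k}(y),D_0)=\dist(y,D_k)\longrightarrow0.$$
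So $D_0$ contains the von Neumann algebra $Y$ generated by the balanced elements.

Since $P_0$ is of type $\mathrm{II}_1$, $Y$ contains a unital copy of $\Mat_2$. It contains the center of $P_0$, because the product of a balanced element and a central selfadjoint unitary is balanced. It is normalized by the unitaries of $P_0$. By Lemma \ref{normal}, $Y=P_0$. Thus $P_0$ commutes with $F_0$, and we conclude by shifting.
\end{proof}

Next we bend the future.

\begin{proposition}\label{free}
Suppose that $M$ is of type $\mathrm{II}_1$ and $D_k=Z$. Then $P_k$ and $F_k$ are free with amalgamation over $Z$.
\end{proposition}
\begin{proof}
Let $v=(v_n)$ be given by Theorem \ref{popa} for $F_k$, with unitaries $v_n\in F_k$. The automorphisms $\sigma_n=\Ad v_n^*\circ\beta_{v_n}$ define a trace-preserving embedding $\sigma:M\to M^\omega$ with
$$\sigma(x)=v^*xv\quad(x\in P_k),\qquad\sigma(x)=x\quad(x\in F_k).$$
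Automorphisms commute with $T$, so $\sigma\circ T=E_{Z^\omega}\circ\sigma$. In particular $\sigma(T(x))=T(x)$ for $x\in P_k\cup F_k$. Put $x^\circ=x-T(x)$. Then $\sigma(x^\circ)=v^*x^\circ v$ for $x\in P_k$, and $\sigma(x^\circ)=x^\circ$ for $x\in F_k$. If $x_1,\dots,x_n$ come alternately from $P_k$ and $F_k$, Theorem \ref{popa} gives
$$\sigma\big(T(x_1^\circ\cdots x_n^\circ)\big)=E_{Z^\omega}\big(\sigma(x_1^\circ)\cdots\sigma(x_n^\circ)\big)=0.$$
So $T(x_1^\circ\cdots x_n^\circ)=0$. Since $Z$ is central and $T$ is $Z$-linear, this is freeness over $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $z\le w_\infty$ be given by Proposition \ref{dichotomy} for $Mw_\infty$. Put $z_1=w_1+z$, $z_N=w_N$ for $2\le N<\infty$, and $z_\infty=w_\infty-z$. Then (i) follows from Proposition \ref{dichotomy}, (ii) from Proposition \ref{typeI}, and (iii) from Proposition \ref{free} applied at every $k$.
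\end{proof}

\section{de Finetti type theorem for tracial states}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Proposition \ref{easy1}, it remains to prove a)$\Rightarrow$b). Extend $\phi$ to $\Z$ and apply Theorem \ref{thm2}. For $k\ge0$, let $\gamma_k$ be the trace-preserving endomorphism of $M$ which fixes the indices $i\le k$ and raises the other indices by one. It fixes $P_0$, and hence every $z_N$. So we may assume that one of the $z_N$ equals $1$. Every strictly increasing map from $\{1,\dots,n\}$ to $\N$ is the restriction of a product of these index maps.

Suppose that $2\le N<\infty$. The map $\gamma_k$ fixes $\Mat_N\subset P_0$, so it comes from a measure-preserving endomorphism of $Z$. Hence $(\pi_i)_{i\ge1}$ is a classical spreadable sequence in the compact metrizable space of representations $A\to\Mat_N$. It is therefore a mixture of i.i.d.\ sequences. By (ii), its law does not change if we conjugate the $\pi_i$ by independent Haar unitaries. So $\phi$ is a mixture of states of kind (M).

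Suppose that $N\in\{1,\infty\}$. The center of $\gamma_k(M)$ is contained in $Z$. Indeed, for $N=1$ it commutes with $\gamma_k(M)$ and with $A_{k+1}$, and for $N=\infty$ it lies in $D_{k+1}=Z$. By Dixmier's theorem, $T(x)$ is the unique central element in the closed convex hull of the unitary orbit of $x$. It follows that
\begin{equation}\label{commute}
\gamma_k\circ T=T\circ\gamma_k.
\end{equation}
Write $Z=L^\infty(S)$ and $T(x)(s)=\phi_s(x)$, where $s\mapsto\phi_s$ is a measurable family of tracial states on $\A_\N$. Let $\rho_i(s)=\phi_s|_{A_i}$. By \eqref{commute}, $(\rho_i)_{i\ge1}$ is a classical spreadable sequence, and hence a mixture of i.i.d.\ sequences.

If $N=\infty$, then (iii) and separability give $\phi_s=\rho_1(s)*\rho_2(s)*\cdots$ almost everywhere. So $\phi$ is a mixture of states of kind (F).

If $N=1$, the center of each $M_{\{i\}}$ lies in $Z$. Let $a_1,\dots,a_n$ belong to distinct $A_i$. Dixmier averaging of each $a_j$ in its own algebra gives $T(a_1\cdots a_n)=\prod_jT(a_j)$. So $\phi_s=\bigotimes_i\rho_i(s)$ almost everywhere. For i.i.d.\ $\rho_i$ we have $\E[\bigotimes_i\rho_i]=\bigotimes_i\E[\rho_1]$. So $\phi$ is a mixture of states of kind (T).
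\end{proof}

Fix a cut of $\N$ and a polynomial $h\in\C\langle X_1,X_2,\dots\rangle$ in the variables of one side. Let $\delta_h$ be the derivation with $\delta_h(X_i)=[h,X_i]$ on that side and $\delta_h(X_i)=0$ on the other.

\begin{corollary}\label{linear}
Let $\mu$ be the joint distribution of a sequence of selfadjoint contractions in a tracial $W^*$-probability space. Then the following are equivalent:
\begin{itemize}
\item[a)] $\mu$ is spreadable, and $\mu\circ\delta_h=0$ for all cuts and all $h$ as above.
\item[b)] $\mu$ is a pointwise limit of convex combinations of distributions of i.i.d.\ unitarily invariant Hermitian random matrices of norm at most one.
\end{itemize}
\end{corollary}
\begin{proof}
Take $A=C[-1,1]$. For $h=h^*$, the automorphism of Lemma \ref{cstar} associated with $th$ sends a polynomial $p$ to the norm convergent series $\sum_m(it)^m\delta_h^m(p)/m!$. So a) says that $\mu$ is spreadable and bendable. This is a closed convex condition, and b)$\Rightarrow$a) follows from Proposition \ref{easy1}.

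Conversely, apply Theorem \ref{thm1}. Here (T) is (M) with $N=1$. For (F), take the $N\times N$ diagonal matrices of quantiles of the $\rho_i$ and conjugate them by independent Haar unitaries. These are of kind (M), and they converge in distribution to (F) by \cite{Vo} and dominated convergence.
\end{proof}

\section{Auxiliary states of pure bendable sequences}

From now on, $\phi$ is a pure, spreadable and bendable state on $\A_\Q$. A character satisfies (1) of Theorem \ref{thm3}, so we assume that $H\ne\C\Omega$. The letters $l<r<s$ denote irrational numbers, and $P=M_{<r}$, $F=M_{>r}$. As subscripts, $P$ and $F$ stand for $<r$ and $>r$.

Order automorphisms of $\Q$ are implemented by unitaries fixing $\Omega$, and they act transitively on cuts. So constants attached to a cut do not depend on the cut. Reversing the order preserves our hypotheses, so every statement has a \emph{mirror} statement.

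Let $J\subset\Q$ be an interval with irrational or infinite endpoints. Put $K_J=\overline{M_J\Omega}$ and $K_J^\circ=K_J\ominus\C\Omega$, and let $p_J$ be the projection onto $K_J$. Note that $p_{<s}\uparrow1$ as $s\to\infty$. Since $J\cong\Q$, the algebra $M_J$ acts irreducibly on $K_J$. So it has central projections $c_J$ and $z_J=1-c_J$ such that $M_Jz_J$ vanishes on $K_J$, and restriction identifies $M_Jc_J$ with $B(K_J)$.

For $\eta\in K_J$, let $\ell_J(\eta)\in M_Jc_J$ be the element which acts on $K_J$ by $\zeta\mapsto\ip{\zeta}{\Omega}\eta$. Then $e_J=\ell_J(\Omega)$ is the smallest projection of $M_J$ fixing $\Omega$. We have
\begin{equation}\label{ell}
xe_J=\ell_J(x\Omega)\quad(x\in M_J),\qquad e_{J'}\le e_J\quad(J\subset J').
\end{equation}

For a unitary $u\in P$ with $u\Omega=\Omega$, let $V_P(u)$ be given by \eqref{V}. It acts as $u$ on $K_P$, commutes with $F$, and fixes $K_F$ pointwise. Let $G_P$ be the group of such $u$ with $uz_P=z_P$. It is the full unitary group of $K_P^\circ$. The group $V_P(G_P)$ also commutes with $e_P$ and $Pz_P$, and $V_P(u)\ell_P(\eta)V_P(u)^*=\ell_P(u\eta)$.

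\begin{lemma}\label{schur}
We have $K_P^\circ\perp K_F^\circ$, and every $K_J$ is infinite dimensional. If $y\in B(H)$ commutes with $V_P(G_P)$, there is $\kappa\in\C$ such that $p_Py\zeta=\kappa\zeta$ for all $\zeta\in K_P^\circ$.
\end{lemma}
\begin{proof}
For the first assertion, apply $V_P(u)$ with $u=-1$ on $K_P^\circ$. All the spaces $K_J^\circ$ have the same nonzero dimension as $H\ominus\C\Omega$, so this dimension is infinite. The last assertion is Schur's lemma for the action of $G_P$ on $K_P=\C\Omega\oplus K_P^\circ$.
\end{proof}

In particular, the state
$$\psi^+(y)=\ip{y\zeta}{\zeta},\qquad y\in F,$$
does not depend on the unit vector $\zeta\in K_P^\circ$. These states are consistent as $r$ varies, and they define a spreadable state $\psi^+$ on $\A_\Q$. In the same way, the unit vectors of $K_F^\circ$ define a state $\psi^-$ on $P$, and hence on $\A_\Q$.

\begin{lemma}\label{finite}
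The von Neumann algebra $Pz_P$ is finite. Consequently $c_J\le c_P$ for every interval $J\subset(-\infty,r)$.
\end{lemma}
\begin{proof}
Let $Pz$ be the properly infinite summand of $Pz_P$. Let $W$ be the smallest closed subspace which contains $\Omega$ and is invariant under $F$ and $P(1-z)$. For a unitary $u$ of $Pz$, the operator $V_P(u+1-z)$ commutes with these two algebras, so it fixes $W$ pointwise. Hence every vector of $W$ defines a finite normal trace on $Pz$, which must be zero. So $zW=0$, and $W$ is invariant under $P$ and $F$. Thus $W=H$ and $z=0$.

The homomorphism $x\mapsto xz_P$ from $M_Jc_J\cong B(K_J)$ into a finite algebra must vanish. This gives $c_J\le c_P$.
\end{proof}

\begin{proposition}\label{zeroone}
One of the following holds for all $r$:
\begin{itemize}
\item[(i)] $\psi^+=\phi$, $K_P\subset e_FH$ and $z_F=0$;
\item[(ii)] $\psi^+$ is tracial and $c_F=p_F$.
\end{itemize}
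The mirror statement holds for $\psi^-$.
\end{proposition}
\begin{proof}
Since $V_F(u)$ fixes $K_P$, the normal state $\psi^+$ on $F$ is invariant under all unitaries $u\in F$ fixing $\Omega$. So it is tracial on $Fz_F$. On $Fc_F\cong B(K_F)$, its density is a trace class operator commuting with $G_F$. Hence $\psi^+=\lambda\phi$ on $Fc_F$, where $\lambda=\psi^+(e_F)$ does not depend on the cut.

Let $\zeta\in K_P^\circ$ be a unit vector and let $s>r$. We have $e_F\le e_{>s}$ and $\|e_F\zeta\|^2=\lambda=\|e_{>s}\zeta\|^2$. So $e_F\zeta=e_{>s}\zeta$, and Lemma \ref{schur} at $s$ gives $p_{<s}e_F\zeta=\lambda\zeta$. Letting $s\to\infty$, we get $e_F\zeta=\lambda\zeta$. Thus $\lambda\in\{0,1\}$.

If $\lambda=1$, then $\psi^+=\phi$ and $K_P\subset e_FH$. By the mirror of Lemma \ref{finite}, $c_F\ge c_{>s}\ge e_{>s}\ge p_{<s}$ for all $s>r$. So $c_F=1$.

If $\lambda=0$, then $\psi^+$ is tracial. For all $s>r$, the projection $e_F\le e_{>s}$ vanishes on $K_{<s}^\circ$. So $e_FH=\C\Omega$, and $c_FH=\overline{Fe_FH}=K_F$.
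\end{proof}

\section{de Finetti type theorem for pure states}

By Proposition \ref{zeroone}, each of $\psi^+$ and $\psi^-$ is either tracial or equal to $\phi$. Up to reversing the order, there are three cases.

\subsection{Conditional freeness and boolean independence}

Suppose that $\psi^+$ and $\psi^-$ are tracial. Then $z_P=1-p_P$ at every cut.

\begin{lemma}\label{excursion}
Let $w=y_1x_1y_2\cdots x_{n-1}y_n$, where $n\ge1$ and the elements $x_j\in\A_{<r}$ and $y_j\in\A_{>r}$ all lie in $\ker\psi^+$. Then $wK_P^\circ\perp K_P$.
\end{lemma}
\begin{proof}
For $n=1$ this is Lemma \ref{schur}. Let $n\ge2$ and use induction. By density, we may assume that all $x_j$ lie in $\A_{(l,r)}$ for some $l$.

When $w$ is applied to $\zeta\in K_P^\circ$, each $x_j$ acts on a vector of $K_P^\perp=z_PH$, by induction. So we may replace each $x_j$ by $x_jz_P$. The new word commutes with $V_P(G_P)$. By Lemma \ref{schur}, $p_Pw\zeta=\kappa\zeta$, where $\kappa$ does not depend on $\zeta$.

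Now take a unit vector $\zeta\in K_{<l}^\circ$. It induces $\psi^+$ on $M_{>l}$, so $\kappa=\psi^+(w)$. Write $y_ny_1=y+\psi^+(y_ny_1)1$. By the trace property,
$$\kappa=\ip{yx_1y_2\cdots y_{n-1}x_{n-1}\zeta}{\zeta}+\psi^+(y_ny_1)\,\psi^+(x_1y_2\cdots y_{n-1}x_{n-1}).$$
By Lemma \ref{schur} at $l$, we have $x_{n-1}\zeta\in K_P^\circ$. So the first term vanishes by induction. In the second term, the last factor is $\psi^+(x_1)=0$ if $n=2$. If $n\ge3$, it is $\ip{y_2\cdots y_{n-1}x_{n-1}\zeta}{x_1^*\zeta}$, which vanishes by induction.
\end{proof}

\begin{proposition}\label{caseA}
If $\psi^+$ and $\psi^-$ are tracial, then (5) or (6) of Theorem \ref{thm3} holds.
\end{proposition}
\begin{proof}
Let $\tau^\pm=\psi^\pm|_{A_t}$. Suppose first that both are characters. Then $\psi^\pm$ are characters. So $\A_{>r}$ acts on $K_P^\circ$ by the scalars $\psi^+$, and $\A_{<r}$ acts on $K_F^\circ$ by the scalars $\psi^-$. Together with $K_P^\circ\perp K_F^\circ$, this is (6).

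Otherwise we may assume, by symmetry, that $\tau^+$ is not a character. Choose $y\in\A_{>r}$ with $\psi^+(y)=0$ and $\psi^+(y^*y)=1$, and a unit vector $\zeta\in K_{(l,r)}^\circ$. Then $y\zeta$ is a unit vector of $K_{>l}^\circ$. For $x\in\A_{<l}\cap\ker\psi^+$, Lemma \ref{excursion} gives
$$\psi^-(x)=\ip{y^*xy\zeta}{\zeta}=0.$$
So $\psi^-=\psi^+$. We call this state $\psi$.

The two sides of a cut are free under $\psi$. Indeed, let $w$ be as in Lemma \ref{excursion} and let $x,x'\in\A_{<r}$. By density, we may assume that all letters lie in $\A_{>l}$, and that each of $x,x'$ is either $1$ or in $\ker\psi$. For a unit vector $\zeta\in K_{<l}^\circ$, we then have $\psi(xwx')=\ip{wx'\zeta}{x^*\zeta}=0$.

Finally, let $a_1\cdots a_m$ be an alternating word in $\A_{<r}\cap\ker\psi$ and $\A_{>r}\cap\ker\psi$. Put $\eta=a_m\Omega-\phi(a_m)\Omega$. By Lemma \ref{excursion} or its mirror, $\ip{a_1\cdots a_{m-1}\eta}{\Omega}=0$. So
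$$\phi(a_1\cdots a_m)=\phi(a_1\cdots a_{m-1})\phi(a_m)=\dots=\prod_j\phi(a_j).$$
Thus $(\phi,\psi)$ is the conditionally free product at every cut, and associativity gives (5).
\end{proof}

\subsection{Monotone independence}

Suppose that $\psi^+=\phi$ and that $\psi^-$ is tracial. Then $z_F=0$ and $z_P=1-p_P$ at every cut. We first show that $\psi^-$ must be a character.

\begin{lemma}\label{character}
If $x\in P$ and $\psi^-(x)=0$, then $xK_F^\circ=0$.
\end{lemma}
\begin{proof}
Let $\eta\in K_F^\circ$ be a unit vector. Applying $V_F(G_F)$, we see that $\|e_Fx\eta\|$ does not depend on $\eta$. If $\eta\in K_{>s}^\circ$, then $x\eta\perp K_{<s}=c_{<s}H$. Also $e_F\le e_{(r,s)}\le c_{<s}$, by \eqref{ell} and Lemma \ref{finite}. Hence $e_Fx\eta=0$ for all $\eta$.

Write $\ell=\ell_F$. For an orthonormal basis $(\eta_k)$ of $K_F^\circ$ we have $1=e_F+\sum_k\ell(\eta_k)\ell(\eta_k)^*$. Applying $V_F(G_F)$ again, we see that $\|\ell(\eta')^*x\eta\|$ is the same for all unit vectors $\eta'\in K_F^\circ$ orthogonal to $\eta$. These norms are square summable over a basis, so they are zero. A sesquilinear map which vanishes on orthogonal pairs is a multiple of the inner product. So there is $\xi\in e_FH$ with $\ell(\eta')^*x\eta=\ip{\eta}{\eta'}\xi$. For every unit vector $\eta\in K_F^\circ$, it follows that
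$$x\eta=\ell(\eta)\xi,\qquad\|x\eta\|=\|\xi\|,\qquad\ip{\xi}{\Omega}=\ip{x\eta}{\eta}=0.$$

Now take $\eta\in K_{>s}^\circ$ and $y=\ell_{>s}(\eta)$. By \eqref{ell}, $x\eta=y\xi$. Put $\xi_s=p_{<s}\xi\in K_{<s}^\circ$, and let $u\in G_{<s}$ be $-1$ on $K_{<s}^\circ$. The unitary $V_{<s}(u)$ fixes $x\eta=xz_{<s}\eta$ and changes the sign of $y\xi_s$. So these two vectors are orthogonal, and
$$\|\xi\|^2=\ip{x\eta}{y(\xi-\xi_s)}\le\|\xi\|\,\|\xi-\xi_s\|.$$
Letting $s\to\infty$ gives $\xi=0$.
\end{proof}

\begin{proposition}\label{caseB}
If $\psi^+=\phi$ and $\psi^-$ is tracial, then (3) of Theorem \ref{thm3} holds.
\end{proposition}
\begin{proof}
By Lemma \ref{character}, $\psi^-$ is a character. Let $\chi$ be its restriction to $A_t$. Take $x\in\A_{(l,r)}\cap\ker\psi^-$ and $y\in F\cap\ker\phi$. Then $xy\Omega=0$.

For $\zeta\in K_P^\circ$, Lemma \ref{schur} gives $y\zeta\perp K_P$, so $xy\zeta=xz_Py\zeta$. By Lemma \ref{schur} applied to $y^*x^*xz_Py$, the norm $\|xy\zeta\|$ is the same for all unit vectors $\zeta\in K_P^\circ$. For $\zeta\in K_{<l}^\circ$, its square is $\psi^+(y^*x^*xy)=\|xy\Omega\|^2=0$. By density and linearity,
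$$xy\zeta=\phi(y)x\zeta\qquad(x\in\A_{<r}\cap\ker\psi^-,\ y\in F,\ \zeta\in K_P).$$
So the closed span of $FK_P$ is invariant under both sides, and it equals $H$. Hence $xH\subset K_P$ for all such $x$. It follows that $xyx'=\phi(y)xx'$ and $xy\Omega=\phi(y)x\Omega$ for $x,x'\in\A_{<r}\cap\ker\psi^-$ and $y\in F$. These identities at all cuts give monotone independence of the copies of $\ker\chi$.
\end{proof}

\subsection{Tensor and free independence}

Suppose that $\psi^+=\psi^-=\phi$. Then $P\cong B(K_P)$, $F\cong B(K_F)$, $K_P\subset e_FH$ and $K_F\subset e_PH$. Call an operator $y$ \emph{standard} if $\phi(y)=0$ and $\|y\Omega\|=1$. By \eqref{ell}, a standard $y\in F$ acts on $K_P$ as the isometry $\ell_F(y\Omega)$. Define
$$\Phi:B(K_P)\to B(K_P),\qquad\Phi(x)=p_Py^*xy|_{K_P}.$$
Applying $V_F(G_F)$, we see that $\Phi$ does not depend on the standard element $y$. Let $\Phi':B(K_F)\to B(K_F)$ be the mirror map.

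\begin{lemma}\label{q}
There is $q\in\{0,1\}$ such that both $\Phi$ and $\Phi'$ are given by $x\mapsto qx+(1-q)\phi(x)1$.
\end{lemma}
\begin{proof}
The map $\Phi$ is normal, unital and positive, and it commutes with conjugation by $G_P$. In $B(K_P)$, let $e$ be the projection onto $\C\Omega$ and let $E=1-e$. On rank one operators, the matrix coefficients of $\Phi$ give unitarily invariant multilinear functions of at most two vectors and two covectors of $K_P^\circ$. By the first fundamental theorem of invariant theory, these are combinations of products of inner products. So on finite rank operators, $\Phi(x)$ is a fixed linear combination of
$$\phi(x)e,\quad\phi(x)E,\quad Exe,\quad exE,\quad ExE,\quad\Tr(ExE)e,\quad\Tr(ExE)E.$$
Boundedness excludes the last two terms. Since $\Phi$ is normal, unital and positive, we get
$$\Phi(x)=\phi(x)e+w\,Exe+\bar w\,exE+q\,ExE+(1-q)\phi(x)E$$
with $q\in\mathbb R$ and $w\in\C$. Let $q',w'$ be the corresponding constants of $\Phi'$.

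Choose standard elements $a\in M_{<l}$, $b\in M_{(l,r)}$ and $c\in M_{>r}$. At the cut $r$,
$$w=\ip{\Phi(b)\Omega}{b\Omega}=\ip{bc\Omega}{cb\Omega},\qquad w'=\ip{\Phi'(c)\Omega}{c\Omega}=\ip{cb\Omega}{bc\Omega}=\bar w.$$
The vector $\zeta=a\Omega$ induces $\psi^+=\phi$ on $M_{>l}$, and $\zeta$ and $b\zeta$ are unit vectors of $K_P^\circ$. So
$$w=\ip{bc\zeta}{cb\zeta}=\ip{\Phi(b)\zeta}{b\zeta}=q.$$
The mirror argument gives $w'=q'$. So $q=w=w'=q'$, and the two maps have the stated form.

The element $ab\in P$ is standard. We compute one moment at two different cuts. At $r$,
$$\ip{abc\Omega}{cab\Omega}=\ip{\Phi(ab)\Omega}{ab\Omega}=q.$$
At $l$,
$$\ip{abc\Omega}{cab\Omega}=\ip{\Phi'(c^*)bc\Omega}{b\Omega}=q\ip{bc\Omega}{cb\Omega}=q^2.$$
Hence $q\in\{0,1\}$.
\end{proof}

\begin{proposition}\label{caseC}
If $\psi^+=\psi^-=\phi$, then (1) or (2) of Theorem \ref{thm3} holds.
\end{proposition}
\begin{proof}
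Suppose that $q=1$. For $x\in P$, a standard $y\in F$ and $\zeta\in K_P$,
$$\|xy\zeta-yx\zeta\|^2=\ip{\Phi(x^*x)\zeta}{\zeta}-2\operatorname{Re}\ip{\Phi(x)\zeta}{x\zeta}+\|x\zeta\|^2=0.$$
By linearity, $xy\zeta=yx\zeta$ for all $y\in F$. So $FK_P$ spans a dense subspace of $H$, on which $P$ and $F$ commute. Also $\phi(xy)=\phi(x)\phi(y)$, because $K_P^\circ\perp K_F^\circ$. This gives (1).

Suppose that $q=0$. Then $\Phi(1-e_P)=0$ at every cut. So for all $s$,
\begin{equation}\label{fresh}
yK_{<s}\subset e_{<s}H\qquad(y\in M_{>s}\cap\ker\phi).
\end{equation}
Let $x_1,\dots,x_n$ come alternately from $P\cap\ker\phi$ and $F\cap\ker\phi$. Put $\eta_j=x_j\Omega$ and $\xi_n=x_n\cdots x_1\Omega$. We prove by induction that
\begin{equation}\label{pingpong}
e_F\xi_n=0\quad\text{and}\quad e_P\xi_n=\xi_n\qquad\text{if }x_n\in F,
\end{equation}
together with the mirror statement. The case $n=1$ follows from $K_F^\circ\subset e_PH$.

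By induction, each $x_j$ acts on a vector which is fixed by the projection $e_P$ or $e_F$ of its own side. So \eqref{ell} gives
$$\xi_n=\ell_F(\eta_n)\ell_P(\eta_{n-1})\ell_F(\eta_{n-2})\cdots\Omega.$$
In particular $e_F\xi_n=0$, and $\xi_n$ depends only on the vectors $\eta_j$. Fix $\eta_{n-1},\eta_{n-3},\dots$ and consider the complex multilinear map
$$f(\eta_n,\eta_{n-2},\dots)=(1-e_P)\xi_n$$
on $(K_F^\circ)^k$, where $k=\lceil n/2\rceil$. It satisfies $f(u\eta_n,u\eta_{n-2},\dots)=V_F(u)f(\eta_n,\eta_{n-2},\dots)$ for $u\in G_F$.

Choose a unit vector $\eta_n\in K_{>s}^\circ$ and orthonormal vectors $\eta_{n-2},\eta_{n-4},\ldots\in K_{(r,s)}^\circ$. We may realize them by $x_n\in M_{>s}$ and $x_{n-2},x_{n-4},\ldots\in M_{(r,s)}$. Then $\xi_{n-1}\in K_{<s}$, and \eqref{fresh} gives $\xi_n\in e_{<s}H\subset e_PH$. So $f$ vanishes on one orthonormal $k$-tuple, and therefore on all of them.

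Any $k$-tuple is the image of an orthonormal basis of a $k$-dimensional subspace under a matrix in $\Mat_k$. The value of $f$ is a polynomial in the entries of this matrix, and it vanishes on the unitary group, which is Zariski dense in $\Mat_k$. So $f=0$, which proves \eqref{pingpong}.

By \eqref{pingpong} and its mirror, $\phi(x_n\cdots x_1)=\ip{\xi_n}{\Omega}=0$. So $P$ and $F$ are free at every cut, which gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The implication b)$\Rightarrow$a) is Proposition \ref{easy2}. For a)$\Rightarrow$b), Proposition \ref{zeroone} leaves four possibilities for $(\psi^+,\psi^-)$. They are covered by Proposition \ref{caseA}, by Proposition \ref{caseB}, by its mirror, which gives (4), and by Proposition \ref{caseC}.
\end{proof}

\end{document}
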